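\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\res}{{\upharpoonright}}

\title{Changing Stationarily Many Cofinalities Without Adding Countable Sequences}
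\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Starting from two strong cardinals, we show that a forcing which preserves all cardinals and adds no countable sequences of ordinals can give cofinality $\omega_1$ to stationarily many inaccessible cardinals below a Mahlo cardinal. Such forcings were known to change finitely many cofinalities, and Hayut and Karagila asked whether they can change infinitely many. The result holds for any regular uncountable $\mu$ in place of $\omega_1$, with no new sequences of length less than $\mu$.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how many regular cardinals can be singularized by a forcing which collapses no cardinals and adds no countable sequences of ordinals. The problem comes from Hayut and Karagila \cite{HK}, who wanted to singularize many cardinals below an inaccessible with a $\sigma$-closed forcing. They proved that a $\sigma$-closed forcing collapses whatever it singularizes, which leaves $\sigma$-distributivity as the natural substitute. Gitik \cite{Gitik1986} had constructed a cardinal preserving $\sigma$-distributive forcing which changes one cofinality, and his construction can be repeated finitely many times. As far as we know, nothing beyond this was available.

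The infinite case is of a different nature. By \cite[Theorem~5]{HK}, if infinitely many regular cardinals $\kappa_n$ get cofinality $\omega_1$ and no $\omega$-sequence is added, then every member of $\pcf(\{\kappa_n\mid n<\omega\})$ gets cofinality $\omega_1$ too. If cardinals are preserved, this entire $\pcf$ must consist of weakly inaccessible cardinals of the ground model. The first question in \cite[Section~5]{HK} is whether infinitely many cofinalities can be changed in this way, and its authors expected a positive answer to need very large cardinals.

We answer the question positively, with stationarily many changes. Theorem~\ref{thm:main} gives a model with a Mahlo cardinal $\theta$, and a cardinal preserving forcing which adds no $\omega$-sequences, keeps $\theta$ Mahlo, and gives cofinality $\omega_1$ to a set of inaccessible cardinals which is stationary in $\theta$ even in the extension. Two strong cardinals suffice, so the consistency strength is well below a Woodin cardinal.

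In Section~\ref{sec:tree} we construct a version of Gitik's forcing whose generic is a branch through a tree. In Section~\ref{sec:hide} we show how to add a left inverse of an extender embedding to its target model without collapsing cardinals, in the presence of this branch. This is the main new ingredient. In Section~\ref{sec:iter} we use a long iterated ultrapower to copy the branch to many places, and define the ground model and its extension. Section~\ref{sec:card} computes their cardinals and cofinalities.

The study of a Prikry extension through the iterates which contain it goes back to Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Deh}. Merimovich \cite{Mer} obtained generics for extender based Prikry forcing by writing generators into Cohen functions, and Hayut \cite{Hay} analyzed the resulting models without defining the forcing. We build on these ideas. We also use two devices of Woodin (see \cite{Cum}): forcing over the domain of an embedding to get a Cohen generic over its target, and altering that generic on the range of the embedding.

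Our notation follows \cite{Jech}; stronger conditions are smaller, and $\kappa$-closed means closed under descending sequences of length less than $\kappa$. If $K$ is an inner model of $\ZFC$ and $X\subseteq K$ is a set, $K[X]$ is the least inner model of $\ZFC$ which includes $K$ and contains $X$. We use the following theorem of Bukovsk\'y \cite{Buk73} (see also \cite{FFS}). Let $\delta$ be an infinite cardinal of $K$. Suppose that for every function $f\in K[X]$ from an ordinal to the ordinals there is $F\in K$ with $f(x)\in F(x)$ and $|F(x)|^K\leq\delta$ for all $x$. Then $K[X]$ is a $\delta^+$-c.c.\ generic extension of $K$. We also use the intermediate model theorem freely.

\section{A Tree Version of Gitik's Forcing}\label{sec:tree}

Fix regular uncountable cardinals $\mu<\kappa<\lambda$. The construction below is that of \cite{Gitik1986}, arranged so that each point of the generic sequence determines all the earlier ones.

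Let $\lhd$ be a tree ordering of a set of ordinals, contained in the usual ordering, with root $0$ and height at most $\mu$. We write $\lev(s)$ for the level of a node $s$.

\begin{definition}
Let $\beta>\mu$ be inaccessible and $1\leq\eta\leq\mu$. Consider only nodes below $\beta$ of level less than $\eta$. A \emph{system of height $\eta$ on $\beta$} is a family $\vec U$ of non-principal $\beta$-complete ultrafilters $U(s,\xi)$ on $\beta$, for $\lev(s)<\xi<\eta$, such that $U(s,\xi)$ concentrates on the nodes of level $\xi$ above $s$, and the following \emph{coherence} holds whenever $\lev(s)<\xi<\xi'<\eta$:
\[X\in U(s,\xi')\iff\{t\mid\lev(t)=\xi,\ X\in U(t,\xi')\}\in U(s,\xi).\]
A set $X$ of nodes is \emph{large} if $X\in U(t,\xi)$ whenever $t\in X$ and $\lev(t)<\xi<\eta$. The forcing $\QQ(\vec U)$ consists of the large $\lhd$-convex sets which have a $\lhd$-least element, called the \emph{root}. It is ordered by inclusion, and an extension is \emph{direct} if it has the same root.
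\end{definition}

Fewer than $\beta$ conditions with a common root intersect in a condition. For $t\in A$ let $A_t=\{u\in A\mid t\unlhd u\}$. For each level $\xi$ from that of the root on, the conditions $A_t$ with $\lev(t)=\xi$ are predense below $A$. So the roots of a generic filter generate a branch of length $\eta$, which is cofinal in $\beta$ if $\eta$ is a limit.

\begin{lemma}\label{lem:prikry}
Let $s$ be a node.
\begin{enumerate}
\item Every large set which contains $s$ includes a condition with root $s$.
\item Suppose that $Y\in U(s,\xi)$ consists of nodes of level $\xi$ above $s$, and $B^t$ is a condition with root $t$ for $t\in Y$. Then there is a condition $A$ with root $s$ such that $t\in Y$ and $A_t\subseteq B^t$ for all $t\in A$ of level $\xi$.
\item If $D$ is dense open, there are a condition $A$ with root $s$ and $\xi\geq\lev(s)$, $\xi<\eta$, such that $A_t\in D$ for all $t\in A$ of level $\xi$.
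\item Every statement is decided by a direct extension of any given condition.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a large $X$, let $A$ be the set of $t\unrhd s$ such that the whole interval from $s$ to $t$ lies in $X$. If $t\in A$ and $\lev(t)<\xi\leq\xi'$, coherence shows that for $U(t,\xi')$-most $u$, the node of level $\xi$ on the way to $u$ is in $X$. By completeness, $A$ is large.

(2) By coherence the set $\{u\unrhd s\mid\lev(u)<\xi,\ Y\in U(u,\xi)\}\cup\bigcup_{t\in Y}B^t$ is large. Apply (1).

(3) Let $X$ be the set of nodes for which the assertion fails. If $X\notin U(t,\xi)$, then $U(t,\xi)$-most nodes have witnesses with one and the same level, and (2) shows that $t\notin X$. Thus $X$ is large. If it is non-empty, it includes a condition, and hence a condition in $D$. But the root of a condition in $D$ is not in $X$.

(4) Apply (3) to the conditions deciding the statement. If $\xi>\lev(s)$, then $A_t$ makes the same decision for $U(s,\xi)$-most $t$, and (2) applies. Finally, intersect with the given condition.
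\end{proof}

We need two published results. The first is due to Gitik and Shelah \cite{GS}. Under $\GCH$, a strong cardinal $\kappa$ can be made indestructible under Prikry type forcings whose direct order is $\kappa^+$-closed. The preparation has size $\kappa$ and may begin above $\mu$.

The second is Gitik's theorem on Easton support iterations of Prikry type forcings \cite[Section~6.3]{Handbook}. Suppose that the forcing at each stage $\beta$ has a $\beta$-closed direct order and is smaller than the next non-trivial stage. Then the iteration and its tails are of Prikry type, the direct order of the tail above $\beta$ is $\beta^+$-closed, and the part below a Mahlo cardinal $\beta$ is $\beta$-c.c.

\begin{theorem}\label{thm:base}
Assume $\GCH$, that $\kappa$ is strong and that $\lambda$ is $(\lambda+2)$-strong. Then there is a generic extension $M$ in which $\mu$ is regular, $\kappa$ is strong, $2^\kappa=\kappa^+$, $2^\lambda=\lambda^+$, and there are a tree and a system $\vec U$ of height $\mu$ on $\lambda$ such that:
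\begin{enumerate}
\item every node of limit level is the supremum of its predecessors;
\item every $U(s,\lev(s)+1)$ is normal.
\end{enumerate}
\end{theorem}
\begin{proof}
After the Gitik--Shelah preparation, we build the tree by an Easton support iteration $\PP$ on the Mahlo cardinals $\beta\in(\kappa,\lambda)$. At stage $\beta$ we force with the lottery sum of the $\QQ(\vec U)$, over all systems on $\beta$ of height less than $\mu$ for the tree built so far. Every condition counts as a direct extension of the top of the sum. We then make $\beta$ a node, on top of the generic branch. The empty system, of height $1$, is always available. Let $g$ be generic and let $M$ be the resulting model. Only the existence of $\vec U$ needs proof.

In the prepared model fix $\pi$ with critical point $\lambda$ whose target $N$ includes $V_{\lambda+2}$ and is closed under $\lambda$-sequences. Then $N[g]$ contains all systems on $\lambda$ and is closed under $\lambda$-sequences in $M$. We define the $U(s,\eta)$ by recursion on $\eta<\mu$. Suppose that we have a system of height $\eta$, and let $\QQ$ be its forcing. Opt for $\QQ$ at stage $\lambda$ of $\pi(\PP)$. Since $2^\lambda=\lambda^+$, we can choose $\QQ$-names $\dot r_\iota\in N[g]$, $\iota<\lambda^+$, for a directly decreasing sequence in the tail of $\pi(\PP)$, so that for every $\PP$-name $\dot X$ for a subset of $\lambda$, some $\dot r_\iota$ is forced to decide whether $\lambda\in\pi(\dot X)$. For $\lev(s)<\eta$, put $\dot X^g$ in $U(s,\eta)$ if
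\[(A,\dot r_\iota)\Vdash\lambda\in\pi(\dot X)\quad\text{over $N[g]$, for some $\iota$ and some $A\in\QQ$ with root $s$.}\]
This does not depend on the name, as $\pi$ fixes the members of $g$.

By Lemma~\ref{lem:prikry}(4), $U(s,\eta)$ is a non-principal ultrafilter. Any $\lambda$ many of the statements are handled by a single $\dot r_\iota$, so it is $\lambda$-complete. It concentrates on nodes of level $\eta$ above $s$, since $A$ forces $\lambda$ to be such a node. Lemma~\ref{lem:prikry}(2) gives the implication from right to left in coherence, and the converse follows by taking complements. If $\eta=\lev(s)+1$, then $\{s\}$ is an atom of $\QQ$. For a regressive $f$, some $(\{s\},\dot r_\iota)$ therefore decides $\pi(\dot f)(\lambda)$, which gives normality.
\end{proof}

From now on $M$ and $\vec U$ are as in Theorem~\ref{thm:base}, $\QQ=\QQ(\vec U)$, $G\subseteq\QQ$ is $M$-generic, and $c\colon\mu\to\lambda$ is the generic branch. It is increasing, continuous and cofinal. The filter $G$ consists of the conditions which have their root on $c$ and contain the rest of $c$, so $M[G]=M[c]$.

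\begin{lemma}\label{lem:Q}
The forcing $\QQ$ is $\lambda^+$-c.c., and adds no bounded subsets of $\lambda$ and no sequences of ordinals of length less than $\mu$. Moreover:
\begin{enumerate}
\item If $\tup{D_x\mid x\in V_\kappa}\in M$ is a family of dense open sets, there are $A\in G$ and $\tup{\xi_x\mid x\in V_\kappa}\in M$, with $\xi_x<\mu$, such that $A_{c(\xi)}\in D_x$ whenever $\xi\geq\xi_x$.
\item If $Z\in M$ is a club in $\lambda$, then for all large $\eta$, $c(\eta)\in Z$ and $c(\eta+1)$ is inaccessible.
\item If $\tup{b_\eta\mid\eta<\mu}\in M[c]$ and $b_\eta\in V_{c(\eta+1)}$ for all large $\eta$, then there is $\Phi\colon\lambda\to V_\lambda$ in $M$ such that $b_\eta=\Phi(c(\eta))$ for all large $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are only $\lambda$ roots, which gives the chain condition. No bounded sets are added, by Lemma~\ref{lem:prikry}(4) and completeness. For (1), apply Lemma~\ref{lem:prikry}(3) to each $D_x$ at the root of a given condition and intersect. Since fewer than $\mu$ of the $\xi_x$ have a common bound, no short sequences are added.

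For (2), let $X$ consist of the nodes of limit level and the inaccessible nodes in $Z$. By normality and coherence $X$ belongs to every $U(t,\xi)$. So $X\cup\{s\}$ is large for every $s$, and we conclude by density.

For (3), we may assume that $\dot b_\eta\in V_{\dot c(\eta+1)}$ is forced for all $\eta$. Let $s$ have level $\eta$. For each immediate successor $u$ of $s$, some condition with root $u$ decides $\dot b_\eta$ to be a member of $V_u$. By normality the value is the same for most $u$; call it $\Phi(s)$. By Lemma~\ref{lem:prikry}(2), some condition with root $s$ forces $\dot b_\eta=\Phi(s)$. By the same lemma, for any node $s_0$ and any $\eta\geq\lev(s_0)$, some condition with root $s_0$ forces $\dot b_\eta=\Phi(\dot c(\eta))$. Intersect these conditions over $\eta$ and use density.
\end{proof}

In particular, $\lambda$ is the only regular cardinal whose cofinality is changed by $\QQ$.

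\section{Hiding an Elementary Embedding}\label{sec:hide}

Let $\cH=H(\lambda^+)^M$, and fix a bijection $w\colon\lambda^+\to\cH$ in $M$. For $i<\lambda^+$, let $e_i\colon i\to\lambda$ be the first injection listed by $w$.

\begin{definition}
An elementary embedding $j\colon M\to M'$, definable in $M$, is \emph{suitable} if its critical point is $\kappa$, $j(\kappa)>\lambda^+$, and it comes with an unbounded set $z\subseteq\lambda^+$ in $M'$ which codes $\kappa$, $w$, the tree and $\vec U$, such that
\[M'=\{j(F)(z,i)\mid F\in M,\ \dom F=V_\kappa,\ i<\lambda^+\}.\]
The pairs $(z,i)$ are the \emph{seeds} of $j$.
\end{definition}

In this case $M'$ contains $\cH$ and $\QQ$, and is closed under $\kappa$-sequences in $M$. The embedding is determined by its extender $\{(i,X)\mid X\subseteq V_\kappa,\ (z,i)\in j(X)\}$, which is a subset of $\cH$. Since $\kappa$ is strong, every unbounded $z\subseteq\lambda^+$ coding the required objects belongs to a suitable embedding. Indeed, take a sufficiently strong embedding and collapse the hull of its range together with $\{z\}\cup\lambda^+$.

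We will need a supply of Cohen generics. For a set $I$, let $\bS(I)$ consist of the functions $r$ on $V_\kappa$ whose values are partial functions from $I$ to $V_\kappa$ of size less than $\kappa$. Let $r'\leq r$ if $r'(x)\supseteq r(x)$ for all $x$ of sufficiently high rank. This forcing is $\kappa^+$-closed by diagonalization, and $\kappa^{++}$-c.c.\ by a $\Delta$-system argument. A partition of $I$ into two parts factors it as a product. For $\zeta<\lambda^+$ let
\[\bS_\zeta=\bS\big([\zeta,\lambda^+)\times\lambda^+\big)^{M[c]}.\]
If $\Gamma\subseteq\bS_\zeta$ is $M[c]$-generic, then $\Gamma\cap M$ is $M$-generic for the version of this forcing computed in $M$. The reason is that a maximal antichain in $M$ is supported on some $I\in M$ of size $\kappa^+$, and $\bS(I)$ is the same in both models.

Suppose that $j\colon M\to M'$ has critical point $\kappa$ and that every member of $M'$ has the form $j(F)(y)$ with $\dom F=V_\kappa$. By Lemma~\ref{lem:Q}(1), $j[G]$ generates an $M'$-generic filter, whose branch is $j\circ c$. So $j$ lifts to $M[c]$. By distributivity, $j[\Gamma]$ and $j[\Gamma\cap M]$ generate generic filters over $M'[j\circ c]$ and $M'$ respectively. The second is the intersection of the first with $M'$.

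Our aim is a left inverse $T$ of $j$ which is harmless over the target model. Overwriting a Cohen function on $\rng j$ is not enough here. The function $T$ sends $j(g)\circ j\circ c$ to $g\circ c$ for each $g\colon\lambda\to\lambda$ in $M$, and these sequences would stand out against a background that does not involve $c$. So we make the background involve $c$ in the same way, although its definition does not mention $c$.

\begin{theorem}\label{thm:hide}
Let $j\colon M\to M'$ be suitable and let $\Gamma\subseteq\bS_\zeta$ be $M[c]$-generic. Put $\kappa'=j(\kappa)$ and $c'=j\circ c$. Let $\Gamma'\subseteq j(\bS_{\zeta+1})$ be the generic filter induced by $\Gamma$, and let
\[R=M'[c'][\Gamma'],\qquad R^-=M'[\Gamma'\cap M'].\]
There is a function $T\colon j(\lambda^+)\to\lambda^+$, given by a fixed absolute definition from $z$, $\zeta$, $j\res\cH$ and $\Gamma\cap M$, such that:
\begin{enumerate}
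\item $T(j(i))=i$ for all $i<\lambda^+$;
\item $R[c][T]$ is a $\kappa'^+$-c.c.\ generic extension of $R[c]$ with no new sequences of length less than $\kappa'$;
\item the same is true of $R^-[T]$ over $R^-$.
\end{enumerate}
\end{theorem}
\begin{proof}
In $R$, let $\bA$ be the forcing of partial functions from $j(\lambda^+)$ to $V_{\kappa'}$ of size less than $\kappa'$. Factor $\Gamma$ as $\Gamma^0\times\Gamma^1$, where $\Gamma^0$ lives on $\{\zeta\}\times\lambda^+$, which we identify with $\lambda^+$. Then $j$ lifts to an embedding of $M[c][\Gamma^1]$ into $R$. Let
\[h=\bigcup\{j(r)(z)\mid r\in\Gamma^0\}.\]
Every $a<j(\lambda^+)$ lies in $j(d)$ for some $d\in M$ of size $\kappa$, so $\Gamma^0\cap M$ gives the same union.

The function $h$ is $\bA$-generic over $R$. To see this, write a dense open set as $j(F)(z,i)$, where all values of $F$ are dense open. By genericity over $M[c][\Gamma^1]$, there is $r\in\Gamma^0$ with $r(x)\in\bigcap_{i'<\rank x}F(x,i')$ for all $x$. Then $j(r)(z)$ is in the given set. Now $R[h]$ has the same $V_{\kappa'}$ as $M'$, so $c$ is $\QQ$-generic over $R[h]$. Hence $h$ is generic over $R[c]$.

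Let $h^*$ be obtained from $h$ by changing its value at each point of $j[\lambda^+]$ to the function $(i+1,\gamma)\mapsto i$, where $i<\lambda^+$ and $\gamma<\lambda$. For $a<j(\lambda^+)$ let $\sigma(a)=(i,\gamma)$, where $i$ is least with $a<j(i)$, and $\gamma$ is least with $j(e_i)(a)<j(\gamma)$. As $j$ is continuous at $\lambda^+$ and at $\lambda$, we have $\sigma(a)\in\lambda^+\times\lambda$. For functions $f$ and $\rho$ with $\dom f\subseteq\dom\rho$, define $f\star\rho$ on $\dom f$ by
\[(f\star\rho)(a)=f(a)\big(\rho(a)\big)\]
if this is defined and is an ordinal below $\lambda^+$, and let the value be $0$ otherwise. We set
\[T=h^*\star\sigma.\]
The first coordinate of $\sigma(j(i))$ is $i+1$, so (1) holds.

Next we describe a forcing in $R[c]$ for which $T$ is generic. Write $\tup{e'_\delta\mid\delta<j(\lambda^+)}$ for the image of $\tup{e_i\mid i<\lambda^+}$. For $a<\delta<j(\lambda^+)$, let $\eta_\delta(a)$ be the least $\eta$ with $e'_\delta(a)<c'(\eta+1)$, and let $\tau_\delta(a)=c(\eta_\delta(a))$. Thus $\eta_\delta\in R$ and $\tau_\delta\in R[c]$.

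For $B\in R$, call $\rho,\rho'\colon B\to\cH$ \emph{equivalent} if there is a sequence $\tup{u_a,v_a\mid a\in B}\in R$ of functions from $\cH$ to $\cH$ such that $u_a(\rho(a))=\rho'(a)$ and $v_a(\rho'(a))=\rho(a)$ for all $a$. In that case $f\star\rho$ and $f\star\rho'$ range over the same set as $f$ ranges over $\bA\res B$. Any two functions in $R$ are equivalent, and equivalence can be checked separately on the two parts of a partition of $B$ in $R$.

If $\delta<\delta'$, then $\tau_\delta$ and $\tau_{\delta'}\res\delta$ are equivalent. For there is a club in $M'$ of $\gamma<j(\lambda)$ such that $e'_\delta(a)<\gamma\iff e'_{\delta'}(a)<\gamma$ for all $a<\delta$. By Lemma~\ref{lem:Q}(2) for $c'$, there is $\xi<\mu$ such that $\eta_\delta$ and $\eta_{\delta'}$ agree except where both are at most $\xi$. On that set both $\tau_\delta$ and $\tau_{\delta'}$ belong to $R$, because $c\res(\xi+1)\in M'$. The following lemma says that $\sigma$ is locally of the same kind.

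\begin{lemma}\label{lem:equiv}
Let $d\in M[c]$ be a non-empty subset of $\delta_0$ of size at most $\kappa$, where $\delta_0<\delta<\lambda^+$. Then $\sigma\res j(d)$ is equivalent to $\tau_{j(\delta)}\res j(d)$. In particular, it belongs to $R[c]$.
\end{lemma}
\begin{proof}[Proof of Lemma]
If $Y\subseteq\delta_0$, $a\in j(Y)$ and $\sigma(a)=(i,\gamma)$, then by minimality $i$ is the strict supremum of an initial segment of $Y$, and $\gamma$ is the strict supremum of an initial segment of $e_i[Y\cap i]$. Hence $|\sigma[j(Y)]|\leq|Y|+\aleph_0$.

Enumerate $\sigma[j(d)]$ in $M[c]$ as $\tup{y_\iota\mid\iota<\kappa}$, and let $\iota(a)$ be the first index of $\sigma(a)$. The sequence $\tup{j(y_\iota)\mid\iota<\kappa}$ is in $R$, and $j(\sigma(a))$ is its lexicographically least term $(i',\gamma')$ with $a<i'$ and $e'_{i'}(a)<\gamma'$. So the function $a\mapsto\iota(a)$ is in $R$.

For $i\leq\delta_0$ and $\gamma<\lambda$ put $\|(i,\gamma)\|=\max\{e_\delta(i),\gamma\}$ and $Y_\gamma=\{i'<\delta_0\mid e_\delta(i')<\gamma\}$. In $M$, let $Z$ be the club of $\beta<\lambda$ with the following two properties. If $\gamma<\beta$, then all members of $\sigma[j(Y_\gamma)]$ have norm below $\beta$. If $\|(i,\gamma)\|<\beta$, then $e_i^{-1}[\gamma]\subseteq Y_\beta$. For regular $\beta>\kappa$ we have $j(Y_\beta)=\bigcup_{\gamma<\beta}j(Y_\gamma)$. So for such $\beta\in Z$ and for $a<j(\delta_0)$,
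\[a\in j(Y_\beta)\iff\|\sigma(a)\|<\beta.\]
Write $\eta(a)$ for $\eta_{j(\delta)}(a)$. By Lemma~\ref{lem:Q}(2), for all large $\eta$ and all $a\in j(d)$,
\begin{equation}\label{eq:height}
\eta(a)\leq\eta\iff\|\sigma(a)\|<c(\eta+1).
\end{equation}

Let
\[b_\eta=\{(\iota,e_\delta(i),\gamma)\mid y_\iota=(i,\gamma),\ \|y_\iota\|<c(\eta+1)\}.\]
For large $\eta$ this is in $V_{c(\eta+1)}$. Take $\Phi$ from Lemma~\ref{lem:Q}(3), and let $Z'$ be the club of closure points of $s\mapsto\rank\Phi(s)$. Fix $\xi$ such that for every $\eta\geq\xi$ we have \eqref{eq:height}, $b_\eta=\Phi(c(\eta))$ and $c(\eta)\in Z'$.

Suppose that $\eta(a)=\eta>\xi$. Then $\sigma(a)$ can be read from the entry with index $\iota(a)$ in $\Phi(c(\eta))$. Conversely, by \eqref{eq:height} and the continuity of $c$,
\[c(\eta)\leq\|\sigma(a)\|<\rank\Phi(c(\eta)),\]
so $c(\eta)$ is the largest member of $Z'$ which does not exceed $\|\sigma(a)\|$. These two computations use only $\iota(a)$ and the parameters $\Phi,Z',e_\delta\in\cH$. They witness equivalence on $\{a\in j(d)\mid\eta(a)>\xi\}$. On the rest of $j(d)$ both functions are in $R$, since they are read from $b_\xi$ and $c\res(\xi+1)$.
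\end{proof}

We continue with the theorem. In $R[c]$ let
\[\bD=\{f\star\tau_\delta\mid f\in\bA,\ \dom f\subseteq\delta<j(\lambda^+)\},\]
ordered by reverse inclusion. By equivalence, a condition can be represented using any $\delta$ above its domain. So $\bD$ is closed under restrictions to sets in $R$, and under unions of two compatible functions. It follows that $\bD\res B$ is a factor of $\bD$ for each $B\in R$. As $\kappa'$ is inaccessible in $R[c]$, a $\Delta$-system argument shows that $\bD$ is $\kappa'^+$-c.c.

If $\rho$ is equivalent to $\tau_\delta\res B$, then $f\mapsto f\star\rho$ is a projection of $\bA\res B$ onto $\bD\res B$. Indeed, if $g\star\rho$ extends $f\star\rho$, then it is also the image of $f\cup g\res(\dom g\setminus\dom f)$. In particular each $\bD\res\delta$ is a projection of $\bA\res\delta$, which by Easton's lemma adds no sequences of length less than $\kappa'$ to $R[c]$. By the chain condition, neither does $\bD$.

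Let $\mathcal A\in R[c]$ be a maximal antichain of $\bD$. The domains of its members are covered by a set of size $\kappa'$ in $R$. That set has the form $j(F)(z,i)$ where all values of $F$ have size at most $\kappa$. So it is included in $j(d)$ for some $d\in M[c]$ of size $\kappa$. On $j(d)$, the function $h^*$ results from $h$ by a constant alteration on $j[d]$, a set in $R$ of size less than $\kappa'$. Hence $h^*\res j(d)$ is $\bA\res j(d)$-generic over $R[c]$. By Lemma~\ref{lem:equiv}, $f\mapsto f\star\sigma$ is a projection in $R[c]$ from this forcing onto $\bD\res j(d)$. So $T$ extends a member of $\mathcal A$. Thus $\{p\in\bD\mid p\subseteq T\}$ is generic, which proves (2).

For (3), let $B\subseteq\delta$ be a set of size $\kappa'$ in $M'$. Then $\eta_\delta$ is bounded on $B$, so $\tau_\delta\res B\in R$. Therefore $\bD\res B$ consists of all partial functions from $B$ to $\lambda^+$ of size less than $\kappa'$ in $R$, and these are the same as in $M'$ or $R^-$. By (2), $T\res B$ is generic for this forcing over $R^-$. Every set of ordinals of size $\kappa'$ in $R^-$ is in $M'$. By the chain condition, $T$ is generic over $R^-$ for the forcing of all partial functions from $j(\lambda^+)$ to $\lambda^+$ of size less than $\kappa'$.
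\end{proof}

\section{The Iteration}\label{sec:iter}

In $M$, choose by recursion on $\zeta<\lambda^+$ an extender $E(\zeta)$ of a suitable embedding, whose set $z(\zeta)$ also codes $\tup{E(\zeta'),z(\zeta')\mid\zeta'<\zeta}$. We define a linear iteration $\tup{M_\alpha,j_{\alpha\beta}}$ of $M_0=M$, together with indices $\zeta_\alpha$. Write $\kappa_\alpha$, $\lambda_\alpha$, $\lambda_\alpha^+$, $w_\alpha$ and $\cH_\alpha$ for the images of $\kappa$, $\lambda$, $\lambda^+$, $w$ and $\cH$ under $j_{0\alpha}$.

Start with $\zeta_0=0$. If $\zeta_\alpha<\lambda_\alpha^+$, let $M_{\alpha+1}$ be the ultrapower of $M_\alpha$ by $j_{0\alpha}(E)(\zeta_\alpha)$, and let
\[z_\alpha=j_{0\alpha}(z)(\zeta_\alpha),\qquad\zeta_{\alpha+1}=j_{\alpha,\alpha+1}(\zeta_\alpha)+1.\]
At a limit $\nu$ take the direct limit and let $\zeta_\nu=\sup_{\alpha<\nu}j_{\alpha\nu}(\zeta_\alpha)$. Stop when $\zeta_\alpha=\lambda_\alpha^+$. The models are well-founded, as in any internal linear iteration of countably complete extenders. By construction,
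\begin{equation}\label{eq:counter}
j_{\alpha\beta}(\zeta_\alpha)<\zeta_\beta\quad\text{for }\alpha<\beta.
\end{equation}

The sequence of the $\kappa_\alpha$ is continuous, $\lambda_\alpha^+<\kappa_{\alpha+1}$, and all the models from $M_\alpha$ on have the same $H(\lambda_\alpha^+)$. The part of the iteration after $\alpha$ is definable in $M_\alpha$. Every member of $M_\beta$ has the form $j_{\alpha\beta}(F)(\vec y)$, where $\dom F=V_{\kappa_\alpha}^{M_\alpha}$ and $\vec y$ is a finite tuple of seeds from stages in $[\alpha,\beta)$. So $j_{\alpha\beta}$ is continuous at ordinals whose cofinality in $M_\alpha$ exceeds $\kappa_\alpha$.

\begin{lemma}\label{lem:halt}
The iteration stops at a limit ordinal $\Omega<(\lambda^{++})^M$.
\end{lemma}
\begin{proof}
It cannot stop at a successor. Work in $M$ and suppose that it runs for $\lambda^{++}$ steps. By induction $|\lambda_\alpha^+|=\lambda^+$ for all $\alpha<\lambda^{++}$. For each limit $\nu$ write $\zeta_\nu=j_{\alpha\nu}(\zeta)$ with $\alpha<\nu$ and $\zeta<\lambda_\alpha^+$. By Fodor's lemma, two ordinals $\nu<\nu'$ have the same $\alpha$ and $\zeta$. This contradicts \eqref{eq:counter}.
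\end{proof}

Let $\Gamma\subseteq\bS_0$ be $M[c]$-generic. Everything below takes place inside $M[c][\Gamma]$. Put $c_\alpha=j_{0\alpha}\circ c$. For $\alpha<\Omega$, let $\Gamma_\alpha$ be the generic filter generated by $j_{0\alpha}[\Gamma]$, restricted to the coordinates $[\zeta_\alpha,\lambda_\alpha^+)\times\lambda_\alpha^+$. Apply Theorem~\ref{thm:hide} to $j_{\alpha,\alpha+1}$, $c_\alpha$ and $\Gamma_\alpha$ to get $T_\alpha\colon\lambda_{\alpha+1}^+\to\lambda_\alpha^+$. The filter $\Gamma'$ of that theorem is $\Gamma_{\alpha+1}$.

Define $T_{\alpha\beta}\colon\lambda_\beta^+\to\lambda_\alpha^+$ for $\alpha\leq\beta\leq\Omega$ by
\[T_{\alpha\alpha}=\mathrm{id},\qquad T_{\alpha,\beta+1}=T_{\alpha\beta}\circ T_\beta,\qquad T_{\alpha\nu}(j_{\beta\nu}(i))=T_{\alpha\beta}(i)\quad(\alpha\leq\beta<\nu,\ \nu\text{ a limit}).\]
By induction these maps are well defined, they commute, and $T_{\alpha\beta}$ is a left inverse of $j_{\alpha\beta}\res\lambda_\alpha^+$. Let $X_\beta$ be a subset of $\lambda_\beta^+$ which canonically codes $\tup{\zeta_\alpha,z_\alpha\mid\alpha<\beta}$ and $\tup{T_{\alpha\alpha'}\mid\alpha\leq\alpha'\leq\beta}$. Our two models are
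\[V=M_\Omega[X_\Omega],\qquad W=V[c_\Omega].\]
We study them from the outside, through the models
\[N_\alpha^-=M_\alpha[\Gamma_\alpha\cap M_\alpha][X_\alpha],\qquad N_\alpha=M_\alpha[c_\alpha][\Gamma_\alpha][X_\alpha].\]
The functions $T_\beta$ for $\beta\geq\alpha$ are defined from $\Gamma_\alpha\cap M_\alpha$ and the iteration after $\alpha$. Therefore
\[V\subseteq N_\alpha^-\quad\text{and}\quad W\subseteq N_\alpha\qquad\text{for all }\alpha<\Omega.\]

\begin{theorem}\label{thm:closed}
For $\alpha<\Omega$ and $x\in\cH_\alpha$, the sequence $\tup{j_{\alpha\beta}(x)\mid\alpha\leq\beta<\Omega}$ is in $V$. Every sequence of ordinals of length less than $\mu$ in $W$ is in $V$.
\end{theorem}
\begin{proof}
If $x=w_\alpha(i)$, then $j_{\alpha\beta}(x)=w_\beta(T_{\beta\Omega}(j_{\alpha\Omega}(i)))$, and $w_\beta$ is coded by $z_\beta$. This gives the first assertion.

A sequence as in the second assertion lies in $M[c][\Gamma]$, and hence in $M$. There, write its terms as $j_{0\Omega}(F'_n)(\vec y_n)$. The sequence of the functions $j_{0\Omega}(F'_n)$ is in $M_\Omega$, so we only have to recover the seeds.

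Closing off in $M$, we obtain a list $\tup{(z_{\alpha_\iota},i_\iota)\mid\iota<\chi}$ of seeds, with $\chi<\kappa$, which contains those we need and has the following property. For each $\iota$ there are $F_\iota\colon V_\kappa\to\lambda^+\times\lambda^+$ and a finite tuple $\vec s_\iota$ of seeds on the list, from stages below $\alpha_\iota$, such that
\[(\zeta_{\alpha_\iota},i_\iota)=j_{0\alpha_\iota}(F_\iota)(\vec s_\iota).\]
The positions on the list of the members of the tuples $\vec s_\iota$ and $\vec y_n$ form an element of $V_\kappa^M$, which is in $V$. The sequence $\vec F=\tup{F_\iota\mid\iota<\chi}$ is in $\cH$, so $\tup{j_{0\alpha}(\vec F)\mid\alpha<\Omega}\in V$.

By \eqref{eq:counter}, $\alpha_\iota$ is the only $\alpha$ above the stages of $\vec s_\iota$ for which the first coordinate of $j_{0\alpha}(F_\iota)(\vec s_\iota)$ is $\zeta_\alpha$; here we use that a seed is fixed by all later embeddings. Thus $V$ computes $\alpha_\iota$ and $i_\iota$ from $\vec s_\iota$. The dependence relation is well-founded, so $V$ recovers the whole list by recursion.
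\end{proof}

\begin{theorem}\label{thm:outer}
Let $\beta<\Omega$ and $\alpha=\beta+1$.
\begin{enumerate}
\item $M_\alpha[X_\beta,c_\beta]$ is a generic extension of $M_\alpha$ by a forcing of size less than $\kappa_\alpha$ whose antichains have size at most $\lambda_\beta^+$.
\item In $N_\alpha$ the cardinal $\kappa_\alpha$ is inaccessible, and every regular cardinal of $M_\alpha$ above $\lambda_\beta^+$, other than $\lambda_\alpha$, is regular. In $N_\alpha^-$ the cardinal $\lambda_\alpha$ is regular as well.
\item If $K$ is an inner model of $M_\alpha$ containing $w_\alpha$ and $j_{0\alpha}(\vec U)$, then $K[c_\alpha][\Gamma_\alpha][X_\alpha]$ is a $\lambda_\alpha^+$-c.c.\ generic extension of $K$.
\end{enumerate}
Moreover, $W$ is a set generic extension of $M_\Omega$, and hence of $V$.
\end{theorem}
\begin{proof}
We first derive (2) and (3) from (1). Since $c_\beta=T_\beta\circ c_\alpha$,
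\[N_\alpha=M_\alpha[c_\alpha][\Gamma_\alpha][c_\beta][T_\beta][X_\beta].\]
By Theorem~\ref{thm:hide}, the first four steps are generic extensions, and the resulting model has the same $V_{\kappa_\alpha}$ as $M_\alpha[c_\beta]$. So $X_\beta$ is generic over it for a quotient of the forcing in (1), with the same chain condition. Each of the five steps is $\lambda_\alpha^+$-c.c., keeps $\kappa_\alpha$ inaccessible, and preserves the regular cardinals listed in (2).

Similarly, by Theorem~\ref{thm:hide}(3), the model $M_\alpha[\Gamma_\alpha\cap M_\alpha][T_\beta]$ has the same cofinalities and the same $V_{\kappa_\alpha}$ as $M_\alpha$. Adding $X_\beta$ and $c_\beta$ to it is a small generic extension which includes $N_\alpha^-$. This proves (2).

For (3), the chain condition of $j_{0\alpha}(\QQ)$ implies that $K[c_\alpha]$ and $M_\alpha[c_\alpha]$ have the same $H(\lambda_\alpha^+)$. By their definitions, the five forcings are therefore computed correctly when we start from $K$. Genericity and the chain condition pass to the smaller models.

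We prove (1) by induction on $\beta$. The bound on the size follows from the rest, because the extension is generated by a subset of $\lambda_\beta^+$, and a complete Boolean algebra with this chain condition and $\lambda_\beta^+$ generators has size at most $2^{\lambda_\beta^+}$. For $\beta=0$ the forcing is $\QQ$. For a successor $\beta$, apply (3) at $\beta$ with $K=M_{\beta+1}$.

Let $\nu\leq\Omega$ be a limit; the case $\nu=\Omega$ will give the last assertion. If $\nu=\Omega$, put $K_\alpha=M_\alpha$. Otherwise consider only those $\alpha\leq\nu$ for which $\zeta_\nu=j_{\alpha\nu}(\zeta)$ for some $\zeta$, and let $K_\alpha$ be the ultrapower of $M_\alpha$ by $j_{0\alpha}(E)(\zeta)$. In particular $K_\nu=M_{\nu+1}$. The model $K_\alpha$ is closed under $\kappa_\alpha$-sequences in $M_\alpha$ and contains the sequence of extenders with index below $\zeta$. So the restrictions $j_{\alpha\alpha'}\colon K_\alpha\to K_{\alpha'}$, for $\alpha'\leq\nu$, form the iteration obtained by applying our rule to those extenders inside $K_\alpha$, starting from $\zeta_\alpha$.

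In either case this iteration is definable in $K_\alpha$, and the proof of Lemma~\ref{lem:halt} shows that $|\nu|\leq\lambda_\alpha^+$ there. It agrees with the original iteration on each $\cH_{\alpha'}$, so
\[K_\nu[X_\nu,c_\nu]\subseteq K_\alpha^*:=K_\alpha[c_\alpha][\Gamma_\alpha][X_\alpha]\qquad(\alpha<\nu).\]

Let $f\in K_\nu[X_\nu,c_\nu]$ map an ordinal to the ordinals. For a successor $\alpha<\nu$, (3) gives $F\in K_\alpha$ with $f(x)\in F(x)$ and $|F(x)|\leq\lambda_\alpha$ for all $x$. The function $x\mapsto j_{\alpha\nu}^{-1}[F(j_{\alpha\nu}(x))]$ is in $K_\alpha$. Its image $F_\alpha\in K_\nu$ under $j_{\alpha\nu}$ has values of size at most $\lambda_\nu$, and
\[f(x)\in F_\alpha(x)\quad\text{whenever }x,f(x)\in\rng j_{\alpha\nu}.\]

Now fix one successor $\alpha$. Inside $K_\alpha^*$ choose such an $F_{\alpha'}$ for every successor $\alpha'\in[\alpha,\nu)$, and write it as $j_{\alpha\nu}(g_{\alpha'})(y_{\alpha'})$ with $g_{\alpha'}\in K_\alpha$ and $y_{\alpha'}\in V_{\kappa_\nu}^{K_\nu}$. By (3), all the $g_{\alpha'}$ lie in a set $B\in K_\alpha$ of size at most $\lambda_\alpha^+$. So all the $F_{\alpha'}$ lie in
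\[\{g(y)\mid g\in j_{\alpha\nu}(B),\ y\in V_{\kappa_\nu}^{K_\nu}\},\]
a set of size at most $\lambda_\nu^+$ in $K_\nu$. Take the pointwise union of those functions in this set whose values have size at most $\lambda_\nu$. It covers $f$, and its values have size at most $\lambda_\nu^+$. Bukovsk\'y's theorem completes the proof.
\end{proof}

\section{Cardinals and Cofinalities}\label{sec:card}

Let $\nu\leq\Omega$ be a limit ordinal. For $x\in M_\nu$ write $\bar x_\alpha$ for its preimage under $j_{\alpha\nu}$, when there is one. ``For large $\alpha$'' means for all sufficiently large successor ordinals $\alpha<\nu$. The successor $\kappa_\alpha^+$ is always computed in $M_\alpha$.

If $\rho>\kappa_\nu$ is regular in $M_\nu$, then $j_{\alpha\nu}$ maps $\bar\rho_\alpha$ cofinally into $\rho$. By Theorem~\ref{thm:outer}(2), for large $\alpha$,
\begin{equation}\label{eq:cof}
\cf^{N_\alpha^-}(\rho)=\bar\rho_\alpha,\qquad
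\cf^{N_\alpha}(\rho)=\begin{cases}\bar\rho_\alpha&\text{if }\rho\neq\lambda_\nu,\\ \mu&\text{if }\rho=\lambda_\nu.\end{cases}
\end{equation}
Also, $\kappa_\nu$, $\nu$ and $\zeta_\nu$ have the same cofinality in $M_\alpha$ for every $\alpha<\nu$.

\begin{theorem}\label{thm:cards}
$V$ and $W$ have the same cardinals.
\end{theorem}
\begin{proof}
We show that every successor cardinal $\rho$ of $M_\Omega$ is regular in $W$, unless it is $\kappa_\nu^+$ for a limit $\nu$ and is already collapsed in $V$. It then follows that the limit cardinals of $M_\Omega$ are cardinals in $W$ too.

If $\rho\leq\lambda^+$, then $\rho$ is regular in $M[c][\Gamma]$. If $\lambda_\beta^+<\rho\leq\lambda_{\beta+1}^+$, then it is regular in $N_{\beta+1}$. Both models include $W$. In the remaining case there is a limit $\nu\leq\Omega$ such that $\rho>\kappa_\nu$, and either $\nu=\Omega$ or $\rho\leq\lambda_\nu^+$. So $M_\nu$ and $M_\Omega$ have the same $H(\rho)$.

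Suppose that $\rho'=\cf^W(\rho)<\rho$. By \eqref{eq:cof}, $\rho'\geq\bar\rho_\alpha>\kappa_\alpha$ for large $\alpha$, so $\rho'\geq\kappa_\nu$. If $\rho'>\kappa_\nu$, then \eqref{eq:cof} gives $\rho$ and $\rho'$ different cofinalities in $N_\alpha$, which is impossible. Thus $\rho'=\kappa_\nu$.

Assume first that $\rho>\kappa_\nu^+$. Let $f\in W$ be an increasing cofinal map from $\kappa_\nu$ to $\rho$, and let $\alpha$ be large. In $N_\alpha$ there is a club of $i<\bar\rho_\alpha$ such that $\sup j_{\alpha\nu}[i]$ is a limit point of $\rng f$. Choose such an $i$ of cofinality $\kappa_\alpha^+$. By Theorem~\ref{thm:outer}(2) it has this cofinality in $M_\alpha$ too. Then $j_{\alpha\nu}(i)=\sup j_{\alpha\nu}[i]$ has cofinality $\kappa_\nu^+$ in $M_\Omega$, and cofinality less than $\kappa_\nu$ in $W$. So $\cf^W(\kappa_\nu^+)<\kappa_\nu$, contrary to \eqref{eq:cof}.

Hence $\rho=\kappa_\nu^+$, and $\zeta_\nu$ has cofinality $\kappa_\alpha^+$ in $N_\alpha$ for large $\alpha$. By \eqref{eq:cof}, $\chi=\cf^{M_\nu}(\zeta_\nu)$ is either $\kappa_\nu$ or $\kappa_\nu^+$. In particular $\nu<\Omega$. Fix an increasing cofinal $g\colon\chi\to\zeta_\nu$ in $M_\nu$, and a large $\alpha$ with $g\in\rng j_{\alpha\nu}$. For $\beta\in[\alpha,\nu)$, let $\gamma_\beta$ be least with $\bar g_\beta(\gamma_\beta)>\zeta_\beta$. Then $j_{\beta\beta'}(\gamma_\beta)\leq\gamma_{\beta'}$ for $\beta<\beta'$, and the ordinals $j_{\beta\nu}(\gamma_\beta)$ are cofinal in $\chi$.

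If $\chi=\kappa_\nu$, then $\gamma_\beta<\kappa_\beta$, and the $\gamma_\beta$ are non-decreasing and cofinal in $\kappa_\nu$. Since $\nu$ has uncountable cofinality in $M_\alpha$, there is a limit $\beta<\nu$ with $\sup_{\beta'<\beta}\gamma_{\beta'}=\kappa_\beta$. This contradicts $\gamma_\beta<\kappa_\beta$. So $\chi=\kappa_\nu^+$.

We claim that the family of maps $j_{\beta\beta'}\res\gamma_\beta$, for $\alpha\leq\beta<\beta'\leq\nu$, belongs to $V$. By Theorem~\ref{thm:closed}, $V$ contains the sequence of the $\bar g_\beta$. So it computes $\gamma_\beta$, and also $j_{\beta,\beta+1}(\gamma_\beta)$, which is the least $\gamma$ with $\bar g_{\beta+1}(\gamma)\geq\zeta_{\beta+1}$. If $\gamma_\beta>0$, let $s\colon\kappa_\beta\to\gamma_\beta$ and $s'\colon\kappa_{\beta+1}\to j_{\beta,\beta+1}(\gamma_\beta)$ be the first surjections listed by $w_\beta$ and $w_{\beta+1}$. Then $j_{\beta,\beta+1}(s(x))=s'(x)$ for $x<\kappa_\beta$. This handles the successor steps. At a limit $\beta'$, the set $\bigcup_{\beta<\beta'}j_{\beta\beta'}[\gamma_\beta]$ is an ordinal. So the maps into it are obtained by taking the transitive collapse of the direct limit of the earlier ones. The claim follows by recursion.

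For $\beta'=\nu$ that union is $\kappa_\nu^+$. Thus in $V$, $\kappa_\nu^+$ is a union of at most $\kappa_\nu$ sets of size less than $\kappa_\nu$, and is not a cardinal.
\end{proof}

\begin{lemma}\label{lem:points}
Let $\nu\leq\Omega$ be a limit ordinal and suppose that $\chi=\cf^{M_\nu}(\zeta_\nu)>\kappa_\nu$. Then $\kappa_\nu$ is inaccessible in $V$. If $\chi\neq\lambda_\nu$, it is inaccessible in $W$. If $\chi=\lambda_\nu$, then $\cf^W(\kappa_\nu)=\mu$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:outer}(2), $\kappa_\nu$ is a limit of inaccessible cardinals in both models. By \eqref{eq:cof}, its cofinality in $N_\alpha^-$ is $\bar\chi_\alpha>\kappa_\alpha$ for large $\alpha$. So it is regular in $V$. If $\chi\neq\lambda_\nu$, the same argument with $N_\alpha$ applies to $W$.

Suppose that $\chi=\lambda_\nu$. Then $\nu<\Omega$, and there is an increasing cofinal $g\colon\lambda_\nu\to\zeta_\nu$ in $\cH_\nu$. Take $\alpha<\nu$ with $g\in\rng j_{\alpha\nu}$. Since $c_\nu=T_{\nu\Omega}\circ c_\Omega$, the sequence of the ordinals $i_\xi=g(c_\nu(\xi))$, $\xi<\mu$, is in $W$. It is cofinal in $\zeta_\nu$, and all its terms lie in $\rng j_{\alpha\nu}$. Hence for $\beta\in[\alpha,\nu)$,
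\[T_{\beta\nu}(i_\xi)<\zeta_\beta\iff i_\xi<j_{\beta\nu}(\zeta_\beta).\]
Let $\beta_\xi$ be the least such $\beta$. The left side shows that $\tup{\kappa_{\beta_\xi}\mid\xi<\mu}\in W$. The right side shows that this sequence is non-decreasing and cofinal in $\kappa_\nu$. Finally, $\mu$ is regular in $M[c][\Gamma]$ and hence in $W$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume $\GCH$. Let $\mu<\kappa<\lambda$, where $\mu$ is regular and uncountable, $\kappa$ is strong and $\lambda$ is $(\lambda+2)$-strong. Then some generic extension has an inner model $V$ of $\ZFC$ with a cardinal $\theta>\mu$ and a set generic extension $W$ of $V$ such that:
\begin{enumerate}
\item $V$ and $W$ have the same cardinals;
\item $V$ and $W$ have the same sequences of ordinals of length less than $\mu$;
\item $\theta$ is Mahlo in both models;
\item $\{\delta<\theta\mid\delta\text{ is inaccessible in }V\text{ and }\cf^W(\delta)=\mu\}$ is stationary in $W$.
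\end{enumerate}
\end{theorem}
\begin{proof}
Take the models constructed above and let $\theta=\kappa_\Omega$. The extension is set generic by Theorem~\ref{thm:outer}. Clauses (1) and (2) are Theorems~\ref{thm:cards} and~\ref{thm:closed}. As $\zeta_\Omega=\lambda_\Omega^+$, Lemma~\ref{lem:points} shows that $\theta$ is inaccessible in $W$.

Let $C\in W$ be a club in $\theta$. Work in $M[c][\Gamma]$, where $\lambda^+$ is regular. Both $\tup{j_{\alpha\Omega}(\zeta_\alpha)\mid\alpha<\Omega}$ and $j_{0\Omega}\res\lambda^+$ are increasing and cofinal in $\zeta_\Omega$. So for club many $i<\lambda^+$ there is a limit $\nu<\Omega$ such that
\[\kappa_\nu\in C\quad\text{and}\quad\sup_{\alpha<\nu}j_{\alpha\Omega}(\zeta_\alpha)=\sup j_{0\Omega}[i].\]
Pulling these two mutually cofinal sets back by $j_{\nu\Omega}$, we get $\zeta_\nu=\sup j_{0\nu}[i]$.

The model $M[c][\Gamma]$ is a $\lambda^+$-c.c.\ extension of $M$. So we can choose $i$ with $\cf^M(i)=\lambda$, and we can also choose it with $\cf^M(i)=\kappa^+$. In both cases $\zeta_\nu=j_{0\nu}(i)$, and its cofinality in $M_\nu$ is $\lambda_\nu$ or $\kappa_\nu^+$ respectively. By Lemma~\ref{lem:points}, the first choice gives a member of $C$ in the set of clause (4), and the second gives a member of $C$ which is inaccessible in $W$.
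\end{proof}

Taking $\mu=\omega_1$, we get the answer to the question of Hayut and Karagila, and by cutting the models at $\theta$, its version for a proper class.

\begin{corollary}
If two strong cardinals are consistent, then it is consistent that a cardinal preserving forcing which adds no $\omega$-sequences of ordinals gives cofinality $\omega_1$ to infinitely many inaccessible cardinals. It is also consistent that two transitive models of $\ZFC$, one included in the other, have the same ordinals, cardinals and $\omega$-sequences of ordinals, while unboundedly many inaccessible cardinals of the first have cofinality $\omega_1$ in the second.\qed
\end{corollary}

\section{Some Questions}

In our extension stationarily many cardinals below $\theta$ remain inaccessible. So Theorem~\ref{thm:main} does not produce a model in which $\theta$ is the first inaccessible, which was the original aim in \cite{HK}.

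\begin{question}
Can a cardinal preserving forcing which adds no $\omega$-sequences of ordinals turn a Mahlo cardinal into the first inaccessible cardinal?
\end{question}

If infinitely many inaccessible cardinals are singularized as in the corollary, then by \cite[Theorem~5]{HK} the singular cardinal hypothesis fails at the supremum of the first $\omega$ of them. By \cite{Gitik1991}, this requires the strength of a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$. Our upper bound is higher.

\begin{question}
What is the exact consistency strength of changing infinitely many cofinalities to $\omega_1$ without collapsing cardinals or adding $\omega$-sequences? Is changing stationarily many strictly stronger?
\end{question}

\end{document}
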